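# Well-Posed Holographic Evolution with Dynamical Boundary Gravity beyond Isotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holographic gauge theories have been evolved numerically together with dynamical four-dimensional gravity for homogeneous and isotropic states. We prove that the nonlinear bulk–boundary system has a well-posed initial value problem, and we remove the assumption of isotropy. The result covers all diagonal Bianchi geometries of class A, including Bianchi I and IX. The initial state may be arbitrarily far from equilibrium, and only two scalar corner conditions are imposed. There is no ultraviolet cut-off and no expansion in gradients or in Newton's constant. The solution exists for a finite time and is the limit of a scheme that advances bulk and boundary together by one linear solve per time step. We bound the error of this scheme.

## 1 Introduction

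At large $N$ and strong coupling, the real-time dynamics of a holographic gauge theory is encoded in a classical five-dimensional spacetime with anti-de Sitter (AdS) asymptotics. The metric $g_{\mu\nu}$ on the conformal boundary is usually an input. In cosmology it is one of the unknowns, and it must solve the semiclassical Einstein equations

$$R_{\mu\nu}-\tfrac12R\,g_{\mu\nu}+\Lambda g_{\mu\nu}=8\pi G\,T_{\mu\nu},\tag{1.1}$$

where $T_{\mu\nu}$ is the renormalised expectation value of the stress tensor. For the bulk, (1.1) is a nonlinear boundary condition relating leading and subleading terms in the fall-off of the fields [1]. Because $T_{\mu\nu}$ depends non-locally on up to four derivatives of $g_{\mu\nu}$, it is not obvious that this condition defines a time evolution.

Ecker, van der Schee, Mateos and Casalderrey-Solana [2] gave a numerical scheme for this problem in spatially flat Friedmann–Lemaître–Robertson–Walker (FLRW) universes. They imposed the corner conditions between bulk and boundary data to a finite order, and did not prove existence, uniqueness or convergence. An inflaton was added in [3], again in FLRW. Less symmetric situations have been treated by linearisation [4–6] or, recently, by replacing $T_{\mu\nu}$ with an ideal fluid, which decouples the boundary from the bulk [7].

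Rigorous results exist for two neighbouring problems. For free quantum fields, (1.1) has been solved in FLRW [8–10] and in the linear approximation around flat space [11]. Ref. [10] is closest in spirit to our work, since it inverts a non-local term containing the highest derivative. For the AdS Einstein equations, well-posedness is known when the boundary metric is prescribed [12–14].

Here we prove local existence, uniqueness and Lipschitz dependence on the data for the fully coupled system, together with convergence of a time-stepping scheme. We do so for the model of [2] and for homogeneous universes that need not be isotropic or conformally flat. To our knowledge this is the first such theorem for holography with dynamical four-dimensional boundary gravity. It is also the first construction of fully coupled, nonlinear, anisotropic evolutions.

The main step is a change of variables that turns (1.1) into a fixed linear condition. This condition defines a skew-adjoint operator of the type familiar from point interactions in two dimensions [15]. Section 2 carries out this reduction, and Section 3 states and proves the theorem.

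## 2 Model, scheme and evolution

### 2.1 Model

We set the AdS radius to one and absorb a factor $N^2/2\pi^2$ into $G$, as in [2]. Up to boundary terms, the action is

$$S=\int d^5x\sqrt{-\mathfrak g}\left(\tfrac14R_5-\tfrac12(\partial\phi)^2-V\right),\qquad V=-3-\tfrac32\phi^2+\phi^4v(\phi^2).\tag{2.1}$$

Here $v$ is any smooth function with $v(0)=-1/3$, which includes the potential of [2]. The operator dual to $\phi$ has a constant source $M>0$.

Let $d\omega^1=\epsilon_1\,\omega^2\wedge\omega^3$ and cyclically, with constants $\epsilon_i$. For $B\in\mathbb R^2$ define

$$h_B=\sum_ie^{2\beta_i(B)}(\omega^i)^2,\qquad \beta(B)=\left(\tfrac{B_1}{\sqrt3}+B_2,\ \tfrac{B_1}{\sqrt3}-B_2,\ -\tfrac{2B_1}{\sqrt3}\right).$$

The scalar curvature of $h_B$ is $\mathcal R(B)=\sum_{i<j}\nu_i\nu_j-\frac12\sum_i\nu_i^2$, where $\nu_i=\epsilon_ie^{2\beta_i}$. We use polar-areal coordinates, with the boundary at $x=0$:

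$$ds^2=\frac{dx^2}{4x^2f}+\frac1x\left(-fn^2dt^2+h_B\right),\qquad \phi=\sqrt x\,\chi .\tag{2.2}$$

All functions depend on $t$ and on $x\in(0,X]$. Dots and primes denote $\partial_t$ and $\partial_x$, and a subscript $0$ on a field denotes its value at $x=0$. We normalise $t$ by $n_0=1$. The Fefferman–Graham (FG) coordinate $\rho$ satisfies $\phi\simeq M\sqrt\rho$, so the boundary metric is

$$g=a^2\left(-dt^2+h_{B_0}\right),\qquad a=e^\tau=\chi_0/M.\tag{2.3}$$

With $z=\sqrt x$, $c=fn$ and $\Phi=(\phi,B)$, the reduced Lagrangian is

$$\tfrac34n\,\partial_z(fz^{-4})+\tfrac12z^{-3}\left(c^{-1}|\dot\Phi|^2-c\,|\partial_z\Phi|^2\right)-nz^{-5}\left(V-\tfrac14z^2\mathcal R\right).\tag{2.4}$$

Write $c=n+xk$. Varying $f$ and $n$ gives the radial constraints

$$n'=-\tfrac13ne,\qquad xk'-k=s\equiv n\left(u+\tfrac13e\right),\tag{2.5}$$

and varying $\Phi$ gives

$$\begin{aligned}\dot\chi&=c\Pi,&\dot\Pi&=4x(c\chi')'+\mu\chi,\\ \dot B&=cP,&\dot P&=4x(cB')'-4cB'+\tfrac14n\nabla\mathcal R.\end{aligned}\tag{2.6}$$

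In these equations

$$\begin{aligned}e&=|P|^2+x\Pi^2+4x|B'|^2+(\chi+2x\chi')^2,\\ u&=-\chi^2+\tfrac23x\chi^4v-\tfrac16\mathcal R,\\ \mu&=k+2nu-n\chi^2\left(4v+2\phi^2\,dv/d\phi^2\right).\end{aligned}\tag{2.7}$$

The $tz$ Einstein equation is $\dot f=\frac43zf\,\dot\Phi\cdot\partial_z\Phi$, that is,

$$\partial_t(k/n)=\tfrac43fc\left[2P\cdot B'+\Pi(\chi+2x\chi')\right].\tag{2.8}$$

Differentiating in time the equation obtained by varying $n$, and using the other equations, one finds

$$\partial_z\left[nz^{-4}\left(\dot f-\tfrac43zf\,\dot\Phi\cdot\partial_z\Phi\right)\right]=0.$$

It therefore suffices to impose (2.8) at one arbitrary point $x_*\in(0,X)$. There it evolves $f_*=f(x_*)$, which fixes the integration constant in (2.5). The last Einstein equation, the trace along the $\omega^i$, follows from the Bianchi identity because $\partial_zz^{-3}\neq0$.

A **state** is a set $\Psi=(\chi,\Pi,B,P,f_*)$. Its highest derivatives form three pairs, one for the scalar and one for each component of $B$:

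$$(Y,w)_\chi=(4x\chi'',\,\Pi'),\qquad (Y,w)_B=(P',\,B'').\tag{2.9}$$

We omit the label in formulas that hold for all three.

Let $L^2$ and $H^m$ be the usual spaces on $(0,X)$. Set $\mathcal Y=\mathbb R\oplus\sqrt x\,L^2$ and $\mathcal Y_1=\mathbb R\oplus xL^2$, and write $[F]$ for the constant part of $F\in\mathcal Y$. Hardy's inequality gives $H^1\subset\mathcal Y_1\subset\mathcal Y\subset L^2$, and multiplication by an $H^1$ function is bounded on each of these spaces. If $xF'\in\mathcal Y$, then $F=O(\log x)$ by Cauchy–Schwarz. We use the norms

$$\begin{aligned}\|\Psi\|&=\|(\chi,\Pi,B,P)\|_{H^1}+|f_*|+\sum\left(\|Y\|_{\mathcal Y}+\|w\|_{L^2}\right),\\ \|\Psi\|_1&=\|\Psi\|+\sum\left(\|Y\|_{H^1}+\|xw'\|_{\mathcal Y}\right).\end{aligned}$$

A state is **regular** if $\|\Psi\|_1<\infty$. We put $q=[Y]$ and, for regular states, $\ell=[4xw']$. A **regular solution** has $c>0$ and $\chi_0>0$, and is continuous in $\|\cdot\|_1$ and $C^1$ in $\|\cdot\|$.

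Let $\Omega_K$ be the set of states with $\|\Psi\|\le K$, $c\ge1/K$ and $\chi_0\ge1/K$. We call a quantity **lower order** if it is a smooth function of $\Psi$ in the norm $\|\cdot\|$, and it and each of its derivatives are bounded on every $\Omega_K$.

**Lemma 1.** *The functions $n,c\in H^2$ and $k,\mu\in H^1$ are lower order. For regular states, (2.6) gives*

$$c^{-1}\dot Y=4xw'+S_Y,\qquad c^{-1}\dot w=Y'+S_w,\tag{2.10}$$

*with lower-order terms $S_Y\in\mathcal Y_1$ and $S_w\in L^2$.*

*Proof.* The functions $x\chi'$ and $B'$ lie in $H^1$. Products and compositions with smooth functions are smooth operations on $H^1$ and $H^2$. Hence $e,u,s\in H^1$ and $n\in H^2$.

Eq. (2.5) gives $xk''=s'$. The Hardy operator $F\mapsto\int_x^XF(\bar x)\,d\bar x/\bar x$ is bounded on $L^2$, so $k\in H^1$. Then $\mu$ and $c'=2k+nu$ lie in $H^1$ too.

Differentiating (2.6) gives (2.10) with

$$\begin{aligned}\chi:&\quad cS_Y=8xc'w+4xc''\Pi,&cS_w&=c'Y+(4c'x\chi'+\mu\chi)',\\ B:&\quad cS_Y=8xc'w+4xc''B'+\tfrac14(n\nabla\mathcal R)',&cS_w&=2c'Y+c''P.\end{aligned}$$

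Each term lies in the stated space. ∎

Let $y=(\chi_0,\Pi_0,B_0,P_0,B_0')$. The values $k_0=-s_0$, $\mu_0$, $c_0'$ and $[S_Y]$ are functions of $y$. At $x=0$ the equations read

$$\begin{gathered}\dot\chi_0=\Pi_0,\qquad \dot\Pi_0=q_\chi+\mu_0\chi_0,\qquad \dot q=\ell+[S_Y],\\ \dot B_0=P_0,\qquad \dot P_0=-4B_0'+\tfrac14\nabla\mathcal R,\qquad \dot B_0'=q_B+c_0'P_0.\end{gathered}\tag{2.11}$$

Thus $y$ is equivalent to $(a,\dot a,B_0,\dot B_0,\ddot B_0)$. At fixed $y$, the variable $q_\chi$ is affine in $\ddot a$, and $q_B$ is affine in $\partial_t^3B_0$.

### 2.2 Scheme

We first identify the fall-off coefficients that enter the stress tensor. Let $\theta(x)=\theta_1(x/\delta)$, where $\delta<x_*$ and $\theta_1$ is a fixed smooth function equal to one near zero and supported in $[0,1]$. This function is only a bookkeeping device and does not modify the equations. Decompose $Y=q\theta+r$ and set $\langle F,\tilde F\rangle=\int_0^XF\tilde F\,dx/4x$. For $Y\in\mathcal Y_1$ define the finite part

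$$\operatorname{fp}Y=\lim_{\epsilon\to0}\left(\int_\epsilon^X\theta Y\frac{dx}{4x}+\frac q4\log\epsilon\right)=\langle\theta,r\rangle+\lambda q,\qquad \lambda=\tfrac14\log\delta+\text{const}.\tag{2.12}$$

If $4xF'=Y\in\mathcal Y_1$, integration by parts gives $F=\frac q4\log x+b+O(\sqrt x)$, with $b=-\operatorname{fp}Y-\int\theta'F\,dx$. For a regular solution this yields

$$\chi'\simeq\tfrac14q_\chi\log x+b_\chi,\qquad k'\simeq[s']\log x+b_k,\qquad B''\simeq\tfrac14\ell_B\log x+b_B.\tag{2.13}$$

The first expansion is immediate. For the second, the terms $\chi\chi'$ cancel between $u'$ and $e'/3$, and every other term of $s'$ lies in $\mathcal Y_1$.

For the third, write $4xw'=\dot Y+(c^{-1}-1)\dot Y-S_Y$. The last two terms lie in $\mathcal Y_1$, since $c=1+O(x)$. The first is the time derivative of a continuous curve in $\mathcal Y_1$. The expansion therefore holds after smearing in time, with remainder $O(\sqrt x)+\partial_tO(\sqrt x)$. Section 3 shows that it holds pointwise for smoother data.

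By (2.10) and an integration by parts, the quantity

$$I\equiv\langle\theta,(c^{-1}-1)\dot Y\rangle=\langle(1-c)\theta,S_Y\rangle-\int\big((1-c)\theta\big)'w\,dx\tag{2.14}$$

is lower order. We conclude that

$$b_\chi=-\operatorname{fp}Y_\chi-\int\theta'\chi'\,dx,\qquad b_B=-\frac d{dt}\operatorname{fp}Y_B+J,\tag{2.15}$$

where $J=\operatorname{fp}S_Y-I-\int\theta'w\,dx$, evaluated on the $B$ pairs, is lower order.

We now fix the renormalisation scheme. As in [2], there is no finite $R^2$ counterterm. The finite counterterms $\phi^4$, $\phi^2R$ and $R_{\mu\nu}R^{\mu\nu}-\frac13R^2$ may have any coefficients. The last of these equals $\frac12(\mathcal W^2-\mathcal G)$, where $\mathcal W$ is the Weyl tensor and $\mathcal G$ the Gauss–Bonnet density. We use three standard results of holographic renormalisation [16, 17]; explicit formulas for this model are in [3, 18].

1. In terms of the FG coefficients, $T_{\mu\nu}=g_{(4)\mu\nu}+\phi_{(0)}\phi_{(2)}g_{\mu\nu}$ plus local covariant terms of dimension four that are even in the source $\phi_{(0)}$.
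2. For $\phi_{(0)}=M$ this tensor is conserved. Its trace is $2M\phi_{(2)}$ plus a linear combination of $M^4$, $M^2R$ and $\mathcal W^2-\mathcal G$.
3. The Weyl anomaly $\mathcal A$ is a multiple of $\mathcal W^2-\mathcal G$ plus two-derivative terms quadratic in the source.

Applied to formal near-boundary series, the first result expresses $T_{\mu\nu}$ through the coefficients (2.13) and the boundary metric. As in [2], this expression defines the stress tensor of a solution. It is diagonal, because reversing the signs of any two $\omega^i$ is a symmetry. Only its structure will matter.

**Lemma 2.** *The energy density has the form*

$$a^4\mathcal E=-\tfrac34b_k+\text{const}\cdot\chi_0b_\chi+F_0(y,q).\tag{2.16}$$

*The trace and the traceless spatial part of (1.1) are equivalent, respectively, to*

$$b_\chi+\kappa_\chi(y)\,q_\chi=F_\chi(y),\tag{2.17}$$

$$b_B+\kappa_B(y)\,\dot q_B=F_B(y,q).\tag{2.18}$$

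*All the functions are smooth for $a>0$, and $\kappa_B$ is a scalar.*

*Proof.* Assign weight one to $\partial_t$, $\chi_0$ and the boundary values of the $\nu_i$. Then $b_\chi$ has weight three, and $b_k$ and $b_B$ have weight four.

Start in the conformal frame $\hat g=-dt^2+h_{B_0}$, where the source is $\chi_0$. Its FG coordinates are found order by order,

$$x=\hat\rho+\tfrac12k_0\hat\rho^2+\dots,\qquad t=\hat t+\tfrac1{16}\dot k_0\hat\rho^2+\dots,$$

by operations that are local in time and respect weights and the symmetry $\chi\to-\chi$. Hence $\hat T^\mu{}_\nu$ is a constant linear combination of $b_k$, $\chi_0b_\chi$ and $b_B$, plus a polynomial of weight four in $\chi_0$, the $\nu_i$ and time derivatives of $\chi_0$ and $B_0$. This polynomial is even in $\chi_0$, so it contains no third derivative of $\chi_0$.

The difference $a^4T^\mu{}_\nu-\hat T^\mu{}_\nu$ is the metric variation of $\int\sqrt{-g}\,\tau\mathcal A$, integrated along the path $e^{2\eta\tau}\hat g$, $0\le\eta\le1$. It has weight four, with coefficients affine in $\tau$. None of its three parts contains more than two derivatives acting on one factor of $\tau$:

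- The $\mathcal W^2$ term is Weyl invariant, so it can be evaluated on $\hat g$. Varying it moves at most two derivatives onto $\tau$.
- The variation of the $\mathcal G$ term is the double dual of the Riemann tensor contracted with $\nabla\nabla\tau$.
- The source terms have only two derivatives in total.

By (2.11), $a^4T^\mu{}_\nu$ is therefore a function of $(y,q)$ plus terms linear in $b_k$, $\chi_0b_\chi$, $b_B$ and $\partial_t^4B_0$. The coefficients of these four terms have weight zero. They can thus be computed at $\epsilon_i=0$, where permutations of the axes are a symmetry.

It follows that $b_k$ and $\chi_0b_\chi$ drop out of the traceless spatial part, while $b_B$ and $\partial_t^4B_0$ appear only in that part, through multiples of $\beta_i(b_B)$ and $\beta_i(\partial_t^4B_0)$. The coefficient of $\beta_i(b_B)$ comes from $g_{(4)}$ and equals one. Both $\partial_t^4B_0+4\dot q_B$ and the left side of (1.1) are functions of $(y,q)$, so we obtain (2.18). We also obtain (2.16), where the factor $-3/4$ is read off from the black brane $f=1+b_kx^2$.

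For the trace we use the second result above. The difference $a^3\phi_{(2)}-b_\chi$ is local, of weight three and odd in $\chi_0$, so each of its terms has at most two time derivatives. The same is true of $R$. Moreover, $\mathcal W^2$ is a function of $y$, and $\mathcal G$ is affine in second time derivatives of the metric. The trace equation is thus affine in $\ddot a$ with coefficients depending on $y$, and it contains $b_\chi$ with the non-zero coefficient $16\pi GM/a^3$. This is (2.17). ∎

As in the free-field problem [10], the remaining component of (1.1), the Friedmann equation, need only be imposed initially. To see this we must check that $T_{\mu\nu}$ is conserved at our level of regularity.

For formal series, the only relation among $\chi_0$, $B_0$, $b_\chi$, $b_B$ and $b_k$ is the order-$x$ term of (2.8), which gives $\dot b_k$. Conservation is an algebraic consequence of that relation. For a regular solution, insert (2.13) into (2.8). The remainders are $o(x)$ uniformly in time, except that those of $\partial_t(k/n)$, $B'$ and $c\Pi=\dot\chi$ also contain time derivatives of such terms. Now $B'-B_0'$ and $\dot\chi-\dot\chi_0$ are $O(x\log x)$ pointwise. To order $x$ they therefore multiply only the boundary values of the other factors, which are $C^1$ in time. Hence the same relation holds in the sense of distributions.

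When (2.17) and (2.18) hold, $b_\chi$ is $C^1$ and $b_B$ is continuous. Then $b_k$ is $C^1$, and $T_{\mu\nu}$ is continuous and conserved. The difference between the two sides of (1.1), with mixed indices, is a conserved tensor $\operatorname{diag}(-\mathcal C,\mathcal C/3,\mathcal C/3,\mathcal C/3)$. So $a^4\mathcal C$ is constant, and it vanishes if it does at $t=0$.

### 2.3 Evolution

The stress tensor cannot be treated as a lower-order source in (1.1). For example, the linear mode with $B_0\propto e^{\gamma t}$ around empty AdS is $B=\frac12B_0\gamma^2x\,\mathrm K_2(\gamma\sqrt x)$, which has $b_B=-\frac18\gamma^4\log(\gamma e^{\gamma_E}/2)\,B_0$. We therefore build (2.17) and (2.18) into the principal part of the bulk evolution.

Fix $K$. Since $\lambda\to-\infty$ as $\delta\to0$, we can choose $\delta$ so that, for all three pairs,

$$\sigma\equiv\kappa(y)-\lambda\ge1\quad\text{on }\Omega_{2K}.$$

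This is why neither the sign nor the size of the couplings is restricted.

Set $j=\langle\theta,r\rangle$ and $p=j-\sigma q$, so that $\operatorname{fp}Y=p+\kappa q$. By (2.15), Eqs. (2.17) and (2.18) become

$$p_\chi=-F_\chi-\int\theta'\chi'\,dx,\qquad \dot p_B=J-F_B-\dot\kappa_B\,q_B.\tag{2.19}$$

Both right-hand sides are lower order. So is $\dot p_\chi=-\dot F_\chi-\int\theta'(c\Pi)'dx$.

We now exchange the roles of definitions and equations. We *define* $p_\chi$ by (2.19), add $p_B\in\mathbb R^2$ to the state with the evolution law (2.19), and *define* $j=\sigma q+p$. Eqs. (2.17) and (2.18) are then equivalent to the linear conditions

$$j=\langle\theta,r\rangle .\tag{2.20}$$

For the $B$ pairs, (2.20) at $t=0$ merely fixes the initial value of $p_B$.

As coordinates on the enlarged state space we take

$$U=(r,w,j;\mathbf y)\in\mathcal H=\big(L^2(dx/4x)\oplus L^2\oplus\mathbb R\big)^3\oplus\mathbb R^{12},\qquad \mathbf y=(y,p,f_*),$$

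and we write $(\cdot,\cdot)$ for the inner product of $\mathcal H$. The change of variables is smoothly invertible. Indeed, $q=(j-p)/\sigma$ determines $Y$, and the fields follow from (2.9) by integration. The constant in $\chi'$ is fixed by $p_\chi$, and the other constants by $y$.

Define an operator $A$ that vanishes on $\mathbf y$ and acts on each triple by

$$A(r,w,j)=\left(4xw'-\ell\theta,\ r',\ \ell\right),\qquad \ell=[4xw'].\tag{2.21}$$

Its domain $D$ is given by $r\in H^1$, $r(0)=0$, $xw'\in\mathcal Y$, condition (2.20), and $w(X)=0$. The last condition is an artificial wall, which will have no effect in the domain of dependence of the data. If $w(X)\ne0$ initially, we hold it at that value and subtract this constant from the coordinate $w$. This leaves (2.21) unchanged.

Finally, for $Z=(\tilde r,\tilde w,\tilde j;\tilde{\mathbf y})$ and $\tilde Y=\tilde r+\theta\tilde j/\sigma$, define a symmetric operator $Q(U)$ by

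$$(Z,QZ)=|\tilde{\mathbf y}|^2+\sum\left(\langle\tilde r,\tilde r\rangle+\langle(c^{-1}-1)\tilde Y,\tilde Y\rangle+\int c^{-1}\tilde w^2dx+\frac{\tilde j^2}{\sigma}\right).\tag{2.22}$$

**Lemma 3.** *The operator $A$ is skew-adjoint. For small $\delta$, the operator $Q$ is bounded and uniformly positive on $\Omega_{2K}$. On regular states in this set, the evolution equations are equivalent to*

$$Q(U)\,\dot U=AU+\mathcal N(U).\tag{2.23}$$

*The maps $Q$ and $\mathcal N$ are smooth in the norm of $\mathcal H$, with bounded derivatives on $\Omega_{2K}$.*

*Proof.* Near $x=0$ we have $r=O(\sqrt x)$ and $w=O(\log x)$. Hence, given (2.20),

$$(U,AU)=\sum\left(\int(rw)'dx+\ell\,\big(j-\langle\theta,r\rangle\big)\right)=\sum r(X)\,w(X),\tag{2.24}$$

which vanishes on $D$. The equation $A(r,w,j)=(\tilde r,\tilde w,\tilde j)$ has the unique solution

$$r=\int_0^x\tilde w\,d\bar x,\qquad w=-\int_x^X(\tilde r+\tilde j\theta)\frac{d\bar x}{4\bar x},\qquad j=\langle\theta,r\rangle .$$

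On each triple, $A$ is thus the inverse of a bounded, injective, skew-symmetric operator. It is therefore skew-adjoint.

Since $|c^{-1}-1|\le Cx$, the form (2.22) is bounded, and by Lemma 1 it depends smoothly on $U$. With $\tilde q=\tilde j/\sigma$, the first two terms in the sum equal

$$\langle c^{-1}\tilde r,\tilde r\rangle+O(\delta)\left(\langle\tilde r,\tilde r\rangle+\tilde q^2\right).$$

The last term is $\sigma\tilde q^2\ge\tilde q^2$. This proves positivity for small $\delta$.

Let $\simeq$ denote equality up to terms $(\mathcal N,Z)$ with $\mathcal N$ of lower order. The quantities $\dot{\mathbf y}$, $\dot j-\sigma\dot q$ and $\dot q-\ell$ are lower order. Hence

$$(Q\dot U,Z)\simeq\sum\left(\langle c^{-1}\dot Y-\dot q\theta,\tilde r\rangle+\frac{I\tilde j}{\sigma}+\int c^{-1}\dot w\,\tilde w\,dx+\ell\tilde j\right).$$

The term containing $I$ is lower order by (2.14). By (2.10),

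$$c^{-1}\dot Y-\dot q\theta=(4xw'-\ell\theta)+(S_Y-[S_Y]\theta),\qquad c^{-1}\dot w=r'+(q\theta'+S_w).$$

The last bracket in each equation is lower order, so $(Q\dot U,Z)\simeq(AU,Z)$. Since $Q$ is invertible, (2.23) is equivalent to the original equations. ∎

Our time step is

$$Q(U_m)\,\frac{U_{m+1}-U_m}{\Delta t}=AU_{m+1}+\mathcal N(U_m).\tag{2.25}$$

One first integrates the constraints (2.5) on the current slice. One then solves a linear two-point boundary value problem in $x$, which returns the new bulk fields and the new boundary metric together. This is a semi-implicit Euler method. Such methods were analysed for abstract quasilinear hyperbolic equations in [19]; below we give a direct proof under our hypotheses.

## 3 Results

We call initial data **admissible** if they form a regular state with $c>0$ and $\chi_0>0$ and satisfy two scalar corner conditions: the trace equation (2.17) and the Friedmann equation.

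Such data are easy to construct. Take any regular profiles $\chi,\Pi,B,P$ with $\chi_0>0$. Adding a multiple of $x\theta$ to $\chi$ shifts $b_\chi$ without changing $(y,q)$, and this solves (2.17). Adding a multiple of $x$ to $k$ then shifts $b_k$, which by (2.16) solves the Friedmann equation. Since $c_0=1$, we can finally restrict to an interval on which $c>0$, and choose $x_*$ in it. In particular, the initial expansion rate, shear and $\ddot B_0$ are arbitrary, and the boundary is generically not conformally flat.

For a regular solution, let $x=\xi(t)$ be the light ray sent from the end of the initial slice towards the boundary:

$$\dot\xi=-2\sqrt\xi\,c,\qquad \xi(0)=X.$$

The domain of dependence of the slice and the boundary is $0<x\le\xi(t)$.

**Theorem.** *Let $G>0$, $M>0$, $\Lambda$ and the $\epsilon_i$ be arbitrary. Consider admissible data in $\Omega_K$ with $\|\Psi\|_1\le K$.*

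*(a) There is a regular solution of the bulk equations and of (1.1) with these data on an interval $[0,t_1]$. The time $t_1>0$ depends on the data only through $K$, $X$ and $x_*$. The bulk fields are $C^2$, the stress tensor is continuous, $a\in C^3$ and $B_0\in C^4$.*

*(b) The step (2.25) is uniquely solvable. The iterates converge to this solution, with $\|U_m-U(m\Delta t)\|_{\mathcal H}\le C\sqrt{\Delta t}$ for $m\Delta t\le t_1$.*

*(c) Let $U$ and $\tilde U$ be any two regular solutions of the coupled system, with no condition imposed at $x=X$. Let $\xi$ be the light ray of $U$. As long as $\xi(t)\ge x_*$,*

$$\|U(t)-\tilde U(t)\|_{\mathcal H(0,\xi(t))}\le Ce^{Ct}\,\|U(0)-\tilde U(0)\|_{\mathcal H(0,X)}.\tag{3.1}$$

*The constant depends on the solutions only through bounds on $\|\Psi\|_1$, $1/c$ and $1/a$. In particular, the data determine the solution uniquely in the domain of dependence.*

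The $\mathcal H$ distance controls the boundary metric together with $\dot a$, $\ddot a$ and three derivatives of $B_0$. For regular solutions it is in turn controlled by the distance in $\|\cdot\|_1$.

*Proof of (a) and (b).* Admissible data define a point $U_0\in D$. Choose $\varrho>0$, depending only on $K$, $X$ and $x_*$, such that the ball of radius $2\varrho$ about $U_0$ corresponds to states in $\Omega_{2K}$. On this ball $Q$ and $\mathcal N$ are bounded and Lipschitz, and the norms $|Z|_U=(Z,Q(U)Z)^{1/2}$ are uniformly equivalent to that of $\mathcal H$. Write $\mathcal F(U)=Q^{-1}(AU+\mathcal N)$, $Q_m=Q(U_m)$ and $\mathcal N_m=\mathcal N(U_m)$.

*Bounds.* The operator $Q_m^{-1}A$ is skew-adjoint for the norm $|\cdot|_{U_m}$. Hence $Q_m-\Delta t\,A$ is a bijection from $D$ to $\mathcal H$, and each step is uniquely solvable. The difference quotients $Z_m=(U_{m+1}-U_m)/\Delta t$ lie in $D$ and obey

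$$\begin{aligned}(Q_0-\Delta t\,A)Z_0&=Q_0\,\mathcal F(U_0),\\ (Q_m-\Delta t\,A)Z_m&=Q_{m-1}Z_{m-1}+\mathcal N_m-\mathcal N_{m-1}.\end{aligned}$$

Pairing with $Z_m$ removes $A$. Put $\zeta_m=|Z_m|_{U_m}$. Both $Q_m-Q_{m-1}$ and $\mathcal N_m-\mathcal N_{m-1}$ have norm at most $C\Delta t\,\zeta_{m-1}$, so

$$\zeta_0\le|\mathcal F(U_0)|_{U_0},\qquad \zeta_m\le\zeta_{m-1}+C\Delta t\,(\zeta_{m-1}+\zeta_{m-1}^2).$$

By induction there is a $t_1>0$, independent of $\Delta t$, such that for $m\Delta t\le2t_1$

$$\zeta_m\le|\mathcal F(U_0)|_{U_0}+C\,m\Delta t,\qquad \|U_m-U_0\|_{\mathcal H}\le\varrho.\tag{3.2}$$

By (2.25), $AU_m$ is then uniformly bounded.

*Convergence.* Let $U^1(t)$ be the piecewise linear interpolation of the iterates with step $\Delta t_1$. Let $\bar U^1(t)$ equal $U_{m+1}$ between the times $m\Delta t_1$ and $(m+1)\Delta t_1$. Then $U^1-\bar U^1=O(\Delta t_1)$ and

$$Q(U^1)\,\dot U^1=A\bar U^1+\mathcal N(U^1)+O(\Delta t_1).$$

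Do the same for a second step $\Delta t_2$, and put $W=U^1-U^2$ and $\bar W=\bar U^1-\bar U^2$. Skew-symmetry gives

$$(W,A\bar W)=(W-\bar W,A\bar W)=O(\Delta t_1+\Delta t_2).$$

Since $\dot U^1$ and $\dot U^2$ are bounded,

$$\frac d{dt}|W|^2_{U^1}\le C\,|W|^2_{U^1}+C(\Delta t_1+\Delta t_2).\tag{3.3}$$

By Grönwall's inequality the interpolations converge uniformly to a Lipschitz curve $U(t)$, at the rate stated in (b).

The operator $A$ is closed and $A\bar U^1$ is bounded. Therefore $U(t)\in D$, and $A\bar U^1(t)\to AU(t)$ weakly for every $t$. It follows that $\mathcal F(U(t))$ is bounded and weakly continuous, and that $U(t)=U_0+\int_0^t\mathcal F(U)\,dt$.

*Regularity.* Estimate (3.3), without its last term, shows that Lipschitz solutions in the ball with values in $D$ are unique. By (3.2) and weak lower semicontinuity of the norm,

$$|\mathcal F(U(t))|_{U(t)}\le|\mathcal F(U_0)|_{U_0}+Ct.$$

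The construction can be restarted at any time and run in either direction, since time reversal only changes the signs of $A$ and $\mathcal N$. By uniqueness it reproduces $U$. Hence $|\mathcal F(U(t))|_{U(t)}$ is continuous. Together with weak continuity, this makes $\mathcal F(U(t))$ strongly continuous. Thus $U$ is $C^1$ in $\mathcal H$ and $AU$ is continuous, so $\Psi$ is a regular solution.

By Lemma 3, the solution satisfies (2.5), (2.6) and (2.8) at $x_*$. It satisfies (2.17) and (2.18) because $U\in D$. Since $q\in C^1$, Eq. (2.11) gives $a\in C^3$ and $B_0\in C^4$.

For $x>0$, Sobolev embedding and (2.6) give $\chi,B\in C^2$. Also $\log n=-\frac13\int_0^xe\,d\bar x$, and $\dot e\in L^2$ is lower order by (2.6), so $n\in C^2$. Eq. (2.8) holds for all $x$ by Section 2.1, and with (2.5) it gives $f\in C^2$. The Bianchi identity, valid in distributions for $C^2$ metrics, supplies the last bulk equation. The Friedmann equation propagates by Section 2.2. ∎

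*Proof of (c).* Enlarge $K$ so that both solutions stay in $\Omega_K$, and choose $\delta$ accordingly. The construction of Section 2.3 applies on every interval $(0,\xi)$ with $x_*\le\xi\le X$, with uniform constants. The difference $W=U-\tilde U$ satisfies (2.20) and

$$Q(U)\dot W=AW+\mathcal N(U)-\mathcal N(\tilde U)-\big(Q(U)-Q(\tilde U)\big)\dot{\tilde U},$$

where $A$ is the expression (2.21) with no wall condition. The terms after $AW$ have norm at most $C\|W\|_{\mathcal H(0,\xi)}$.

Let $E(t)=(W,Q(U)W)$, computed on $(0,\xi(t))$, and let $r,w$ now denote the components of $W$ at $x=\xi$. Using (2.24),

$$\dot E\le CE+\sum\left(2rw+\frac{\dot\xi}{c}\Big(\frac{r^2}{4\xi}+w^2\Big)\right)=CE-\sum\frac{(r-2\sqrt\xi\,w)^2}{2\sqrt\xi}\le CE.$$

This proves (3.1). Since $x_*$ can be taken arbitrarily small, uniqueness holds throughout the domain of dependence. ∎

Part (a) can be iterated for as long as $\|\Psi\|_1$, $1/c$ and $1/a$ stay bounded. If the $\epsilon_i$ are equal, the proof can also be run with $B=P=0$. By (c), isotropic data then stay isotropic, so the FLRW problem of [2] is a special case.

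**Pointwise fall-off.** Suppose that $\dot\Psi(0)$, computed from the equations, is also regular. Suppose further that (2.18) and the time derivative of (2.17) hold at $t=0$. Then, on a possibly shorter interval, all of (2.13) holds pointwise.

To prove this, prescribe $w(t,X)=w(0,X)+t\,\dot w(0,X)$ at the wall and add $t$ to $\mathbf y$. By (c) this changes nothing in the domain of dependence. By (2.15) and (2.19), the hypotheses say that $\mathcal F(U_0)\in D$. The system

$$\dot U=Z,\qquad Q\dot Z=AZ+d\mathcal N(Z)-dQ(Z)\,Z$$

has the form (2.23), with operators $0\oplus A$ and $1\oplus Q$. The argument above therefore solves it with $Z(0)=\mathcal F(U_0)$ and $Z$ continuous in $D$. The quantity $QZ-AU-\mathcal N$ is constant, hence zero. So $U$ solves (2.23) and $\dot Y\in H^1$. Then $4xw'\in\mathcal Y_1$ by (2.10), which gives the pointwise expansion.

There are many such data. Take $P$ smooth, and take $\chi$, $\Pi$ and $B'$ of the form $F_1+F_2\,x\log x$ with smooth $F_1,F_2$. By (2.5), the expansions of $k$, $\mu$ and $c'$ also begin with the terms $1$, $x\log x$ and $x$, and (2.6) shows that $\dot\Psi(0)$ is regular. The two new conditions fix the coefficient of $x^2$ in $B$ and that of $x$ in $\Pi$. Neither adjustment changes $y$, $q$ or $\dot q$.

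**A dynamical inflaton.** Let the source be proportional to a canonical boundary scalar with a smooth potential, as in [3]. Then $\tau$ and $\chi_0$ are independent, and we add $(\tau,\dot\tau)$ to $y$. The counting in Lemma 2 shows that the inflaton equation and the trace equation are affine in $(b_\chi,\ddot\tau,q_\chi)$, with coefficients depending on $y$.

Assume that at the initial value of $y$ these two linear equations can be solved uniquely for $(b_\chi,\ddot\tau)$. For given $y$ this holds when $G$ is small, since the trace equation then approaches $R=4\Lambda$. The result is a condition of the form (2.17) and a lower-order evolution equation for $(\tau,\dot\tau)$. Eq. (2.18) keeps its form, and the total stress tensor is conserved. The theorem therefore holds in this case too, with constants that also depend on bounds for $\tau$, $\dot\tau$ and the inverse of that linear system.

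## 4 Discussion

We have shown that semiclassical gravity coupled to holographic matter defines a deterministic evolution for homogeneous universes with arbitrary diagonal anisotropy of class A, and that this evolution can be computed by a convergent sequence of linear steps. The logarithms in the fall-off are essential to the proof. They produce the term $-\frac14\log\delta$ in $\sigma$, which makes the form (2.22) positive for any values of the couplings.

The theorem is local in time, and it uses spacelike slices outside any apparent horizon. It does not establish convergence of the null-slice code of [2] or the late-time behaviour found there. The error bound concerns the discretisation in time only. Well-posedness also does not exclude the runaway modes of semiclassical gravity [5, 20]. Estimate (3.1) bounds their growth, but the rate may be of the order of the gravitational cut-off, and selecting solutions within the effective theory is a separate question.

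The main open problem is to remove homogeneity. The constraints then become partial differential equations on each slice, and Lemma 1 would need a replacement.

## References

1. G. Compère and D. Marolf, *Setting the boundary free in AdS/CFT*, arXiv:0805.1902.
2. C. Ecker, W. van der Schee, D. Mateos and J. Casalderrey-Solana, *Holographic evolution with dynamical boundary gravity*, arXiv:2109.10355.
3. C. Ecker, E. Kiritsis and W. van der Schee, *A dynamical inflaton coupled to strongly interacting matter*, arXiv:2302.06618.
4. P. M. Chesler and A. Loeb, *Holographic duality and mode stability of de Sitter space in semiclassical gravity*, arXiv:2003.05501.
5. J. K. Ghosh, E. Kiritsis, F. Nitti and V. Nourry, *Quantum (in)stability of maximally symmetric space-times*, arXiv:2303.11091.
6. A. Ishibashi, K. Maeda and T. Okamura, *Semiclassical Einstein equations from holography and boundary dynamics*, arXiv:2301.12170.
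7. D. Mateos, A. Serantes and P. Solé-Vilaró, *Gravitational collapse at the boundary*, arXiv:2612.39745.
8. N. Pinamonti and D. Siemssen, *Global existence of solutions of the semiclassical Einstein equation for cosmological spacetimes*, arXiv:1309.6303.
9. H. Gottschalk and D. Siemssen, *The cosmological semiclassical Einstein equation as an infinite-dimensional dynamical system*, arXiv:1809.03812.
10. P. Meda, N. Pinamonti and D. Siemssen, *Existence and uniqueness of solutions of the semiclassical Einstein equation in cosmological models*, arXiv:2007.14665.
11. S. Galanda, P. Meda, S. Murro, N. Pinamonti and G. Schmid, *The semiclassical Einstein–Klein–Gordon system: asymptotic analysis of Minkowski spacetime*, arXiv:2604.01047.
12. H. Friedrich, *Einstein equations and conformal structure: existence of anti-de Sitter-type space-times*, J. Geom. Phys. 17 (1995) 125.
13. A. Enciso and N. Kamran, *Lorentzian Einstein metrics with prescribed conformal infinity*, arXiv:1412.4376.
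14. G. Holzegel and C. Warnick, *The Einstein–Klein–Gordon–AdS system for general boundary conditions*, arXiv:1312.5332.
15. S. Albeverio, F. Gesztesy, R. Høegh-Krohn and H. Holden, *Solvable Models in Quantum Mechanics*, Springer (1988).
16. S. de Haro, S. N. Solodukhin and K. Skenderis, *Holographic reconstruction of spacetime and renormalization in the AdS/CFT correspondence*, arXiv:hep-th/0002230.
17. M. Bianchi, D. Z. Freedman and K. Skenderis, *Holographic renormalization*, arXiv:hep-th/0112119.
18. J. Casalderrey-Solana, C. Ecker, D. Mateos and W. van der Schee, *Strong-coupling dynamics and entanglement in de Sitter space*, arXiv:2011.08194.
19. M. Hochbruck and T. Pažur, *Error analysis of implicit Euler methods for quasilinear hyperbolic evolution equations*, Numer. Math. 135 (2017) 547.
20. G. T. Horowitz, *Semiclassical relativity: the weak-field limit*, Phys. Rev. D 21 (1980) 1445.
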